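\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Fast Quantum Transforms from Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single construction of fast quantum transforms for orthogonal polynomials
is obtained from the eigenvalue problem of Jacobi matrices. For every Jacobi
matrix of size $N+1$ with piecewise polynomial entries, the time evolution is
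realised within error $\varepsilon$ by a quantum circuit of size polynomial in
$\log N$, $\log(1/\varepsilon)$ and the number of bits specifying the time and
the entries. The diagonalising matrix is realised as well, at a cost which is
also polynomial in the logarithm of the inverse level spacing. Exact
solvability is not assumed. This gives circuits of polylogarithmic size for
the two families at the top of the discrete Askey scheme: the Racah
polynomials and, in their standard parameter range and uniformly in $0<q<1$,
the $q$-Racah polynomials. The main tools are a polynomial time evaluation of
the dual polynomials at complex energy and a circuit for the resolvent built
from them.
\end{abstract}

\section{Introduction}

Every family of orthogonal polynomials on $N+1$ points defines an orthogonal
matrix, whose entries are the normalised values of the polynomials. This matrix
acts on about $\log_2N$ qubits, and one may ask whether it is a product of
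only $\poly(\log N)$ elementary gates, as the discrete Fourier transform is.
We study this question for the finite families of the ($q$-)Askey scheme
\cite{KS}, which are headed by the Racah and $q$-Racah polynomials.

Positive answers have been found family by family. The Chebyshev case is the
quantum cosine transform \cite{KR}. Jain, Iyer, Somma, Bao and Jordan
\cite{hermite} obtained the Hermite transform by fast-forwarding the harmonic
oscillator, that is, by simulating it at a cost polylogarithmic in the energy
range. Prakash, Sureshbabu, Herman and Chakrabarti \cite{prakash} reached
polylogarithmic cost for the `degree one' discrete families through coherent
states, together with a quadratic speed-up for the Hahn family. Duong and
Hosters \cite{ultra} treated the ultraspherical polynomials, and an efficient
Hahn transform for $\alpha,\beta>-\frac12$ has just appeared \cite{hahn}.
Racah coefficients are composites of Hahn coefficients, so a part of the Racah
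range may be accessible from there. To our knowledge, however, the general
Racah case has remained open, and so has the $q$-Racah case. The underlying
difficulty is that general sparse Hamiltonians cannot be fast-forwarded
\cite{BACS}, while the familiar exceptions, such as commuting or quadratic
Hamiltonians \cite{AA,GSS}, rest on a special algebraic structure.

Our starting point is the theory of Odake and Sasaki \cite{OS}. There each
family is the set of eigenvectors of a Jacobi matrix made of two elementary
functions $B(x)$ and $D(x)$, and the eigenvalue problem is read in two ways.
It is a difference equation in $x$, and it is a three term recurrence for the
{\em dual polynomial\/} in the energy. We use both readings at a
{\em complex\/} energy. The first gives a fast classical evaluation of the dual
polynomial, because the coefficients are analytic in $x$. The second gives its
partial norms, through the Christoffel-Darboux formula. These two pieces of
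information suffice to apply the resolvent on a quantum computer, even at an
exponentially small distance from the spectrum.

The outcome is more general than the question. Every Jacobi matrix whose
entries are well approximated by piecewise polynomials can be fast-forwarded
exponentially, and it can be diagonalised by a small circuit unless its level
spacing is extremely small. These are the statements (I) and (II) of
\S\ref{sec:ham}. They cover the Racah polynomials, and equally a lattice
quartic oscillator in the case of (I). For fixed $q$ the $q$-Racah matrix has
entries of size $q^{-N}$ and needs a further argument. It is supplied by two
more ingredients of \cite{OS}, the factorisation of the Hamiltonian and the
sinusoidal coordinate.

Several tools are borrowed. Obtaining a transform from state preparation and
eigenvalue measurement is Kitaev's scheme \cite{kitaev}, which is also followed
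in \cite{hermite}. Atia and Aharonov \cite{AA} showed that precise energy
measurement and fast-forwarding are equivalent. The rank one structure of the
inverse of a Jacobi matrix is classical \cite{GK}. Circuits which invert
special matrices directly were studied in \cite{TAWL}, and circuits based on a
dyadic splitting of a kernel in \cite{NKL}. Our classical algorithm is a
discrete version of the non-oscillatory phase method for differential equations
\cite{HBR}, and in particular of the Riccati iteration of Agocs and Barnett
\cite{AB}. The contributions of this paper are the resolvent circuit, the bit
complexity bound for the recurrence, which is uniform across turning points and
singular points, and their consequences.

Section two fixes the class of Hamiltonians and states the general results.
Section three collects the classical computations with the dual polynomials.
The circuits are constructed in section four and applied to the individual
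families in section five. Section six contains comments on the scope of the
results. The evaluation of the dual polynomials is carried out in Appendix A,
and some standard tools are recorded in Appendix B.

\section{Hamiltonian}
\label{sec:ham}

We consider the Jacobi matrix with rows and columns $x,y=0,1,\ldots,N$,
\begin{equation}
  \cH_{x,y}=V(x)\delta_{x,y}-w(x)\delta_{x-1,y}-w(x+1)\delta_{x+1,y},
  \label{ham}
\end{equation}
in which $V$ is real, $w(x)>0$ for $1\le x\le N$, and $w(0)=0$. Its eigenvalues
$\cE(0)<\cdots<\cE(N)$ are simple and no eigenvector vanishes at $x=0$. Let
$\hat\phi_n$ be the unit eigenvectors with $\hat\phi_n(0)>0$. The
{\em transform\/} of $\cH$ is the orthogonal matrix
\begin{equation}
  U\ket{n}\eqdef\ket{\hat\phi_n}=\sum_{x=0}^N\hat\phi_n(x)\ket{x}.
  \label{U}
\end{equation}
The orthogonal polynomials of a discrete variable arise \cite{OS} from
\begin{equation}
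  V(x)=B(x)+D(x),\quad w(x)=\sqrt{B(x-1)D(x)},\quad D(0)=B(N)=0,
  \label{BD}
\end{equation}
with $B$ and $D$ positive at the other points. In that case
\begin{equation}
  \hat\phi_n(x)=d_n\phi_0(x)P_n(\eta(x)),\qquad
  \phi_0(x)^2=\prod_{y=0}^{x-1}\frac{B(y)}{D(y+1)},
  \label{phi}
\end{equation}
where $\eta(x)$ is the sinusoidal coordinate, $\eta(0)=0$, $P_n(0)=1$ and
$d_n>0$. Thus \eqref{U} is the matrix of the normalised polynomials, with the
correct signs.

\paragraph{Cost}

The input is a string of $\ell$ bits. It contains $N$ in binary and the other
parameters as rational numbers. The accuracy is $2^{-p}$, and `polynomial time'
means time $\poly(\ell,p)$. A quantity is {\em moderate\/} if its modulus is at
most $2^{\poly(\ell)}$. For example, $N$ is moderate. An error which is
multiplied by a moderate factor is compensated by a polynomial increase of $p$.
Data passed to a subroutine are counted in the input length of that subroutine.

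We say that a unitary $X$ has an {\em efficient circuit\/} if a classical
algorithm prints, in polynomial time, a circuit $\widetilde X$ of one- and
two-qubit gates such that
\begin{equation}
  \bigl\|\widetilde X(\ket{f}\ket{0})-(X\ket{f})\ket{0}\bigr\|\le2^{-p}
  \quad\text{for all unit vectors }f.
  \label{eff}
\end{equation}
The second register is work space. No oracle or quantum memory access is used.

A real sequence $f(0),\ldots,f(N)$ depending on the input is {\em tame\/} if
one can compute in polynomial time a partition of $\{0,\ldots,N\}$ into
intervals, and on each interval a polynomial with rational coefficients which
agrees with $f$ within $2^{-p}$ at the integer points. Polynomials are always
given by their full lists of coefficients. Tame sequences are moderate, and a
piecewise polynomial written in the input is tame. The following two statements
will be established in section four.

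\begin{itemize}
\item[(I)] {\em If $V$ and $w$ are tame, and the time $t$ is a rational number
written in the input, then $e^{-it\cH}$ has an efficient circuit.}
\item[(II)] {\em If $V$ and $w$ are tame, and $\cE(n+1)-\cE(n)\ge\gamma$ for
all $n$ with $1/\gamma$ moderate, then the transform $U$ has an efficient
circuit.}
\end{itemize}

\paragraph{Tame sequences}

The sum and the product of two tame sequences are tame. If $f$ is tame, so is
$1/f$ when $1/f$ is moderate, and so is $\sqrt f$ when $f\ge0$. To see this,
replace $f$ by a sufficiently accurate piecewise polynomial, which we can take
non-zero at the integers in the first case and positive there in the second.
Cut each piece into single points and flat intervals (Appendix B). On the disc
attached to a flat interval the reciprocal and the square root are analytic,
and they are approximated by interpolation \eqref{interp}.

The sequences $q^x$ and $q^{N-x}$ are tame for every rational $0<q<1$. Indeed,
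write $q^x=e^{-\tau x}$, where $\tau$ and $1/\tau$ are moderate. Use a Taylor
polynomial of degree $O(p)$ until $\tau x$ has passed $p$, and zero afterwards.

\paragraph{Perturbation of eigenvectors}

Call an eigenvalue of a symmetric matrix {\em $\gamma$-isolated\/} if it is
simple and at distance at least $\gamma$ from the others. Under a symmetric
perturbation of norm $\varepsilon\le\gamma/4$ it remains $\gamma/2$-isolated.
The spectral projections onto it, and onto the parts of the spectrum on either
side of it, change by $O(\varepsilon/\gamma)$ \cite{DK}.

The sign of $\hat\phi_n$ needs a separate remark, since $\hat\phi_n(0)$ can be
far smaller than our accuracy. Along a continuous path of matrices of the form
\eqref{ham} the vector $\hat\phi_n$ is continuous, because $\hat\phi_n(0)$
never vanishes. Suppose that the projection onto $\hat\phi_n$ stays within
$\varepsilon<1$ of its initial value. Then the overlap with the initial vector
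never vanishes and remains positive, so that
\begin{equation}
  \|\hat\phi_n^{\,\text{final}}-\hat\phi_n^{\,\text{initial}}\|\le2\varepsilon.
  \label{sign}
\end{equation}

\section{Dual Polynomials}
\label{sec:dual}

In this section $V$ and $w$ are piecewise polynomials written in the input. The
input also contains a complex energy $z$ with rational real and imaginary
parts, and $\delta\eqdef\im z>0$. We fix a moderate number
$R\ge\max(1,\|\cH\|+|z|,\delta^{-1})$.

For an interval $I$ let $\cH_I$ be the principal submatrix on $I$, and put
\begin{equation}
  \Delta_I=\Delta_I(z)\eqdef\det(\cH_I-z),\qquad\Delta_\emptyset=1.
\end{equation}
Deleting an end point $e$ of $I$ multiplies $\Delta_I$ by
$g=\bra{e}(\cH_I-z)^{-1}\ket{e}$. From
$\im g=\delta\,\|(\cH_I-z)^{-1}\ket{e}\|^2$ we obtain
\begin{equation}
  R^{-3}\le|g|\le R,\qquad \im g>0,\qquad \im(1/g)\le-\delta.
  \label{corner}
\end{equation}
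The solutions of the three term recurrence which start at the two ends are
\begin{equation}
  \psi(x)\eqdef\frac{\Delta_{[0,x-1]}}{w(1)\cdots w(x)},\qquad
  \chi(x)\eqdef\frac{\Delta_{[x+1,N]}}{w(x+1)\cdots w(N)}.
  \label{psichi}
\end{equation}
In the case \eqref{BD} one has $\psi(x)=\phi_0(x)Q_x(z)$, where $Q_x$ is the
dual polynomial of \cite{OS}. These numbers need not be moderate, and we store
them in floating point form with the exponent in binary. The following
statement is proved in Appendix A.

\begin{itemize}
\item[(D)] {\em For any $I$ and $x$, the numbers $\Delta_I$ and
$w(1)\cdots w(x)$ can be computed with relative error $2^{-p}$ in polynomial
time.}
\end{itemize}

All the classical data needed by the circuits follow from (D), as we now show.

\paragraph{Partial norms}

The ratio $r_x\eqdef\Delta_{[0,x]}/\Delta_{[0,x-1]}$ satisfies $r_0=V(0)-z$,
$r_x=V(x)-z-w(x)^2/r_{x-1}$ and $\psi(x)=\psi(x-1)r_{x-1}/w(x)$. Taking
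imaginary parts gives, by induction, the Christoffel-Darboux formula
\begin{equation}
  S_y\eqdef\sum_{x=0}^y|\psi(x)|^2=-\delta^{-1}|\psi(y)|^2\,\im r_y.
  \label{CD}
\end{equation}
By \eqref{corner} we have $|\im r_y|\ge R^{-4}|r_y|$, and for $x\le y$
\begin{equation}
  S_y-S_{x-1}\ge|\psi(y)|^2\ge R^{-4}S_y\qquad(S_{-1}\eqdef0).
\end{equation}
Thus neither the imaginary part in \eqref{CD} nor the difference $S_y-S_{x-1}$
loses more than $O(\log R)$ digits. The norm of $\psi$ on any interval is
therefore computable with relative error $2^{-p}$ in polynomial time. By the
reflection $x\to N-x$ the same holds for $\chi$.

\paragraph{Eigenvalues}

For $|s|\le\delta/(N+1)$,
\begin{equation}
  \frac{\Delta_{[0,N]}(z+s)}{\Delta_{[0,N]}(z)}
  =1-s\tr(\cH-z)^{-1}+O\bigl((N+1)^2|s|^2\delta^{-2}\bigr),
\end{equation}
so the trace of the resolvent is computable. For rational $E$ and $\theta>0$
consider
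\begin{equation}
  \mathcal N(E)\eqdef\frac{N+1}{2}
  -\frac1\pi\re\int_{y_0}^{y_1}\tr(\cH-E-iy)^{-1}dy,
\end{equation}
with $y_0=\theta/(8N+8)$ and a moderate
$y_1\ge y_0+(8N+8)(\|\cH\|+|E|)$. The integrand is analytic for $\re y>0$ and
bounded by $(N+1)/\re y$. Interpolation \eqref{interp} on the segments
$[y,9y/8]$ therefore gives $\mathcal N(E)$ within $\frac18$ in polynomial time.

An eigenvalue $E+\mu$ contributes
$\frac12-\frac1\pi\int_{y_0}^{y_1}\mu(\mu^2+y^2)^{-1}dy\in[0,1]$ to
$\mathcal N(E)$. This is within $1/(8N+8)$ of $1$ if $\mu\le-\theta$, and of
$0$ if $\mu\ge\theta$. Hence a computed value $\ge n+\frac12$ implies
$\cE(n)<E+\theta$, and a smaller one implies $\cE(n)>E-\theta$. Bisection now
yields any prescribed $\cE(n)$ within $2^{-p}$ in polynomial time.

\paragraph{Eigenvectors}

Let $\cE(n)$ be $\gamma$-isolated with $1/\gamma$ moderate. Add a constant
$0<s\le\gamma/4$ to $V$ on an interval $I$. The new matrix is again piecewise
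polynomial, and its $n$-th eigenvalue is
\begin{equation}
  \cE(n)+s\sum_{x\in I}\hat\phi_n(x)^2+O(s^2/\gamma).
  \label{HF}
\end{equation}
Thus $\sum_{x\in I}\hat\phi_n(x)^2$ is computable within $2^{-p}$ in polynomial
time.

The sign of $\hat\phi_n(y)$ is that of $\Delta_{[0,y-1]}(\cE(n))$. Suppose that
$y\ge1$ and $\hat\phi_n(y)^2\ge2^{-p}$. Let $f$ be a unit eigenvector of
$\cH_{[0,y-1]}$ with eigenvalue $\mu$, extended by zero, and put
$s=|\cE(n)-\mu|$. Then $(\cH-\mu)f=c\ket{y}$ for some $c$, and pairing with
$\hat\phi_n$ gives $|c\,\hat\phi_n(y)|\le s$. Since $f(y)=0$, Bessel's
inequality shows that the component of $f$ orthogonal to $\hat\phi_n$ has norm
at least $|\hat\phi_n(y)|$. Consequently
\begin{equation}
  \gamma|\hat\phi_n(y)|\le\|(\cH-\cE(n))f\|\le|c|+s\le\frac{2s}{|\hat\phi_n(y)|}.
\end{equation}
All zeros of $\Delta_{[0,y-1]}$ are therefore at distance at least
$\gamma2^{-p-1}$ from $\cE(n)$. Choose $z$ in the upper half plane with
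$|z-\cE(n)|\le\gamma2^{-p-4}/N$. Then
$\Delta_{[0,y-1]}(z)/\Delta_{[0,y-1]}(\cE(n))$ is within $e^{1/8}-1$ of $1$,
and the sign is read off from (D).

\section{Resolvent and Quantum Circuits}
\label{sec:circ}

All classical computations are performed reversibly inside the circuit and are
undone after use. Hence the data $z$, $n$ and even the description of $\cH$ may
be held in quantum registers. Each construction makes polynomially many calls
to the preceding ones, and their errors add up. We may thus treat these calls
as exact and raise their precision at the end. It is also enough to check
\eqref{eff} on an orthonormal basis, at the price of the moderate factor
$\sqrt{N+1}$. Let $m=\lceil\log_2(N+1)\rceil$. Vectors and matrices are
extended by zero to dimension $2^m$. Unless stated otherwise, $\cH$ is
piecewise polynomial.

\subsection{State Preparation}
\label{sec:prep}

We use the method of Zalka and of Grover and Rudolph \cite{zalka,GR}. Let $f$
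be a unit vector. Suppose that we can compute
$\mu_I=\sum_{x\in I}|f(x)|^2$ within $\varepsilon$ for every dyadic interval
$I$, and the phase of $f(x)$ within $\varepsilon$ whenever
$|f(x)|^2\ge\varepsilon$. The bits of $x$ are generated from the most
significant one. When the bits already present specify an interval $I$ with
halves $I'$ and $I''$, the next qubit is rotated in the direction
$(\sqrt{\mu_{I'}},\sqrt{\mu_{I''}})$. Finally the phases are applied.

With positive approximations to the $\mu$'s, this direction has error
$O(\sqrt{\varepsilon/\mu_I})$ on a branch of amplitude $\sqrt{\mu_I}$. Each of
the $m+1$ stages therefore has error $O(\sqrt{2^m\varepsilon})$. By section
three we can prepare efficiently the normalised restrictions of $\psi$, $\chi$
and of their complex conjugates to any interval. We can also prepare
$\hat\phi_n$ whenever $\cE(n)$ is $\gamma$-isolated with $1/\gamma$ moderate.

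\subsection{Cayley Transform}

By Cramer's rule the symmetric matrix $G\eqdef(\cH-z)^{-1}$ has the entries
\begin{equation}
  G_{x,y}=\omega\,\psi(x)\chi(y)\quad(x\le y),\qquad
  \omega\eqdef\frac{w(1)\cdots w(N)}{\Delta_{[0,N]}}.
  \label{green}
\end{equation}
For each pair $x<y$ there is exactly one dyadic interval $I$ with $x$ in its
left half $I'$ and $y$ in its right half $I''$. Let $\psi_I$ and $\chi_I$ be
the normalised restrictions of $\psi$ to $I'$ and of $\chi$ to $I''$. Then
\begin{align}
  \delta G&=\diag(\delta G_{x,x})+\sum_{j=1}^m(K_j+K_j^T),
  \label{dyadic}\\
  K_j&\eqdef\sum_{|I|=2^j}\sigma_I\ket{\psi_I}\bra{\bar\chi_I},\qquad
  \sigma_I\eqdef\delta\,\omega\,\|\psi|_{I'}\|\,\|\chi|_{I''}\|,
\end{align}
where the intervals with $I''\cap[0,N]=\emptyset$ are omitted. The number
$|\sigma_I|$ is the norm of a submatrix of $\delta G$, and $\|\delta G\|\le1$.
Hence
\begin{equation}
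  |\sigma_I|\le1,\qquad|\delta G_{x,x}|\le1,
\end{equation}
however small $\delta$ may be. This is why the cost will involve only
$\log(1/\delta)$.

State preparation on the $j$ low qubits, controlled by the others, gives
unitaries $X_j$ and $Y_j$ which send the first point of each $I$ to $\psi_I$
and to $\bar\chi_I$, respectively. Then $K_j=X_j\Sigma_jY_j^\dagger$, where the
diagonal matrix $\Sigma_j$ has $\sigma_I$ at the first point of $I$ and zero
elsewhere. A diagonal matrix with computable entries of modulus at most one is
the $\bra{0}\cdot\ket{0}$ block of a controlled gate on one extra qubit. So
$K_j$ is such a block of an efficient unitary. The same holds for $K_j^T$ and
for the diagonal term of \eqref{dyadic}.

Now consider the Cayley transform
\begin{equation}
  C_z\eqdef(\cH-\bar z)(\cH-z)^{-1}=1+2i\delta G,
\end{equation}
extended by the identity to dimension $2^m$. It is unitary. By \eqref{dyadic}
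it is a linear combination of the above blocks and the identity, with
coefficients of total modulus $4m+3$. Linear combination and oblivious
amplitude amplification (Appendix B) realise $C_z$ in $O(m)$ rounds. Thus
$C_z$ and its controlled version have efficient circuits.

\subsection{Energy Measurement and Time Evolution}
\label{sec:meas}

We locate the energy by using $C_z$ closer and closer to the real axis. Start
with $E_0=0$ and a moderate integer $\delta_0>\|\cH\|$, and put
$\delta_j=2^{-j}\delta_0$. Suppose that the system is in the state
$\hat\phi_n$, and that a register holds a number $E_j$ such that
\begin{equation}
  s\eqdef\frac{\cE(n)-E_j}{\delta_j}\in[-1,1].
  \label{window}
\end{equation}
For $z=E_j+i\delta_j$ we have
\begin{equation}
  C_z\hat\phi_n=-e^{-2i\arctan s}\,\hat\phi_n.
\end{equation}
On $[-1,1]$ the number $s$ is a Lipschitz function of this eigenvalue. Hence
$O(p')$ Hadamard tests give a number $s'\in\frac14\mathbb Z\cap[-1,1]$ with
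$|s-s'|\le\frac12$, except with probability $2^{-p'}$. They leave $\hat\phi_n$
unchanged. Then $E_{j+1}=E_j+s'\delta_j$ satisfies \eqref{window} at the next
scale.

We keep all the outcomes in registers instead of measuring them. After $k$
rounds we have a unitary
\begin{equation}
  \mathcal M:\ \ket{\hat\phi_n}\ket{0}\longmapsto\ket{\hat\phi_n}\ket{\xi_n},
\end{equation}
where, apart from a component of squared norm at most $k2^{-p'}$, the last
register of $\xi_n$ holds a number $E_k$ within $\delta_k$ of $\cE(n)$. The
cost is polynomial in $\ell$, $p$, $p'$ and $k$.

Apply $\mathcal M$, then the phase $e^{-itE_k}$, and then $\mathcal M^\dagger$.
The result differs from $e^{-it\cE(n)}\ket{\hat\phi_n}\ket{0}$ by at most
$|t|\delta_k+2\sqrt{k2^{-p'}}$. Polynomially large $k$ and $p'$ therefore give
an efficient circuit for $e^{-it\cH}$. If $V$ and $w$ are only tame, we first
replace $\cH$ by a piecewise polynomial matrix within $2^{-p-1}/(1+|t|)$ in
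norm. The approximation to $w$ is made positive by adding twice its error
bound. This proves (I). No assumption on the level spacing has been used.

\subsection{Diagonalisation}
\label{sec:diag}

For the $q$-Racah polynomials it will be useful to let the approximating matrix
depend on the level. By a {\em local model\/} of $\cH$ at level $n$ we mean a
piecewise polynomial matrix $\cH'$ of the form \eqref{ham}, with eigenvectors
$\hat\phi'_k$, whose $n$-th eigenvalue $\cE'(n)$ is $\gamma'$-isolated and for
which
\begin{equation}
  \|\hat\phi'_n-\hat\phi_n\|\le2^{-p},\qquad
  \Bigl\|\sum_{k\le n}\bigl(\ket{\hat\phi'_k}\bra{\hat\phi'_k}
  -\ket{\hat\phi_k}\bra{\hat\phi_k}\bigr)\Bigr\|\le2^{-p}.
  \label{model}
\end{equation}
Here $\gamma'$ is known and $1/\gamma'$ is moderate. Suppose that a local model
can be computed from $n$ and $p$ in polynomial time. We show that $U$ then has
an efficient circuit.

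First, by \S\ref{sec:prep} and the first bound in \eqref{model}, we can realise
\begin{equation}
  \ket{0}\ket{k}\longmapsto\ket{\hat\phi_k}\ket{k}.
  \label{step1}
\end{equation}
Next let $n$ be held in a register, and compute its local model $\cH'$. Apply
the energy measurement $\mathcal M$ of $\cH'$ with accuracy $\gamma'/8$. Flip
an output bit if the result exceeds $\cE'(n)+\gamma'/2$, this threshold being
computed within $\gamma'/8$. Then undo the measurement. By the second bound in
\eqref{model}, on the state $\hat\phi_k$ this flips the bit exactly when $k>n$,
up to an error which we can make as small as required.

Such comparisons write the binary digits of $k$, starting from the most
significant one. At each step $n$ consists of the digits already written,
followed by $01\cdots1$. If $n\ge N$ the digit is left equal to zero. After $m$
steps we have realised
\begin{equation}
  \ket{\hat\phi_k}\ket{0}\longmapsto\ket{\hat\phi_k}\ket{k}.
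  \label{step2}
\end{equation}
The map \eqref{step1} followed by the inverse of \eqref{step2} is $U$, up to an
exchange of the two registers.

Under the hypotheses of (II), any sufficiently accurate piecewise polynomial
approximation of $\cH$ with positive $w$ is a local model at every level, with
$\gamma'=\gamma/2$. This follows from the perturbation bounds of section two,
with \eqref{sign} applied along the straight line between the two matrices.
This proves (II).

\section{Concrete Examples}
\label{sec:ex}

The labels such as [KS1.2] refer to the sections of \cite{KS}. For the discrete
families the functions $B$, $D$, $\eta$ and the spectra are quoted from section
five of \cite{OS}. All the parameters are rational and belong to the input, so
they may grow with $N$.

\subsection{Racah [KS1.2]}

With $c=-N$, $\tilde d=a+b+c-d-1$ and a sign $\epsilon$, the data are
\begin{align}
  B(x)&=-\epsilon\,\frac{(x+a)(x+b)(x+c)(x+d)}{(2x+d)(2x+1+d)},\\
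  D(x)&=-\epsilon\,\frac{(x+d-a)(x+d-b)(x+d-c)x}{(2x-1+d)(2x+d)},\qquad
  \cE(n)=\epsilon n(n+\tilde d),\\
  P_n(\eta(x))&={}_4F_3\Bigl(
  \genfrac{}{}{0pt}{}{-n,\,n+\tilde d,\,-x,\,x+d}{a,\,b,\,c}\Bigm|1\Bigr).
\end{align}
The parameters may lie in any of the four positivity ranges of \cite{OS}. In
each of them $d>0$ or $d<-2N$. For $0<x<N$ the denominators are thus non-zero
rational numbers of polynomial length, and the two end points can be listed
separately. So $B$ and $D$ are tame, and so are $V$ and $w$. The eigenvalues
are distinct rational numbers with a common denominator, that of $\tilde d$.
Hence the inverse level spacing is moderate, and (II) applies.

For the Hahn [KS1.5], dual Hahn [KS1.6] and Krawtchouk [KS1.10] polynomials,
$B$ and $D$ are again rational functions of $x$ of bounded degree, and $\cE(n)$
is $n$ or $\pm n(n+a+b-1)$. The same reasoning holds, and we have established:

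\begin{itemize}
\item[(III)] {\em The Racah, Hahn, dual Hahn and Krawtchouk transforms have
circuits of size polynomial in $\log N$, $p$ and the bit length of the
parameters.}
\end{itemize}

\subsection{$q$-Racah [KS3.2]}
\label{sec:qracah}

We take rational parameters
\begin{equation}
  0<q<1,\quad0<c_0<1,\quad0\le c_1,c_2<1,\quad
  d\eqdef c_0c_2q^{-1}<1,\quad\tilde d\eqdef c_0c_1q^{-1}.
  \label{range}
\end{equation}
In the notation of \cite{OS}, $(a,b,c)=(c_1dq^N,c_0,q^{-N})$. For $c_1,c_2>0$
this is the standard range $0<d<1$, $0<a<q^Nd$, $qd<b<1$. The cases $c_2=0$,
$c_1=0$ and $c_1=c_2=0$ are the $q$-Hahn [KS3.6], dual $q$-Hahn [KS3.7] and
affine $q$-Krawtchouk [KS3.16] polynomials. We have
\begin{gather}
  \cE(n)=(q^{-n}-1)(1-\tilde dq^n),\qquad\eta(x)=(q^{-x}-1)(1-dq^x),\\
  P_n(\eta(x))={}_4\phi_3\Bigl(
  \genfrac{}{}{0pt}{}{q^{-n},\,\tilde dq^n,\,q^{-x},\,dq^x}
  {c_1dq^N,\,c_0,\,q^{-N}}\Bigm|q\,;q\Bigr).
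\end{gather}
For $0\le x<N$ we write $B(x)=q^{x-N}\hat B(x)$ and $D(x+1)=q^{x-N}\hat D(x)$,
where
\begin{align}
  \hat B(x)&=\frac{(1-c_0q^x)(1-q^{N-x})(1-dq^x)(1-c_1dq^{x+N})}
  {(1-dq^{2x})(1-dq^{2x+1})},\\
  \hat D(x)&=c_0\,\frac{(1-q^{x+1})(1-c_1q^{N-x-1})(1-c_2q^x)(1-dq^{x+N+1})}
  {(1-dq^{2x+1})(1-dq^{2x+2})}.
\end{align}
Every factor in brackets lies in $[\zeta,1]$, with
$\zeta\eqdef1-\max(q,d,c_0,c_1,c_2)$. Therefore $\hat B$ and $\hat D$ are tame
and have moderate reciprocals. The factor $q^{x-N}$ is in general not moderate,
so (II) does not apply. We construct local models instead.

\paragraph{Factorisation}

Let $\hA$ be the $N\times(N+1)$ matrix
\begin{equation}
  (\hA f)(x)\eqdef\sqrt{\hat B(x)}\,f(x)-\sqrt{\hat D(x)}\,f(x+1),\qquad0\le x<N.
\end{equation}
Its norm is moderate, $\hA\phi_0=0$ and $\cH=\hA^T\diag(q^{x-N})\hA$. We first
show that $\|(\hA\hA^T)^{-1}\|$ is moderate. The sinusoidal coordinate is
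increasing and satisfies \cite{OS}
\begin{equation}
  B(x)\bigl(\eta(x)-\eta(x+1)\bigr)+D(x)\bigl(\eta(x)-\eta(x-1)\bigr)
  =\cE(1)\eta(x)+\text{const}.
  \label{sinus}
\end{equation}
Put $J(x)\eqdef\phi_0(x)^2B(x)\bigl(\eta(x+1)-\eta(x)\bigr)$ for $0\le x<N$. By
\eqref{phi}, the difference $J(x)-J(x-1)$ is $-\phi_0(x)^2$ times the left hand
side of \eqref{sinus}. It changes sign at most once, from positive to negative.
Hence for each $y$ we have $J(x)\le J(y)$ either for all $x\le y$ or for all
$x\ge y$.

Since $\eta(x+1)-\eta(x)=(q^{-1}-1)q^{-x}(1-dq^{2x+1})$, the powers of $q^x$
cancel in $J$. Up to a positive factor independent of $x$, it equals
\begin{equation}
  \phi_0(x)^2\hat B(x)(1-dq^{2x+1})=\phi_0(x+1)^2\hat D(x)(1-dq^{2x+1}).
\end{equation}
So for each $y$ at least one of the two vectors
\begin{equation}
  \frac{\phi_0(x)\,1_{x\le y}}{\sqrt{\hat B(y)}\,\phi_0(y)},\qquad
  -\frac{\phi_0(x)\,1_{x>y}}{\sqrt{\hat D(y)}\,\phi_0(y+1)}
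\end{equation}
has moderate entries. Both are mapped to $\ket{y}$ by $\hA$. Thus $\hA$ has a
right inverse of moderate norm, and the square of this norm bounds
$\|(\hA\hA^T)^{-1}\|$.

\paragraph{Local models}

Fix the level $n$. For real $K\ge0$ define
\begin{equation}
  \cH^{(K)}\eqdef\hA^T\diag\bigl(q^{e(x)}\bigr)\hA,\qquad
  e(x)\eqdef\max\bigl(-K,\min(K,x+n-N)\bigr).
\end{equation}
This is a continuous path of positive semi-definite matrices of the form
\eqref{ham}, and it equals $q^n\cH$ for $K\ge N$. We pass from $q^n\cH$ to
$\cH^{(K)}$ in two steps. Raising the weights smaller than $q^K$ changes the
matrix, and hence its resolvent at $-1$, by at most $q^K\|\hA\|^2$. Lowering
the weights larger than $q^{-K}$ changes the inverse of the diagonal weight
matrix $W$ by at most $q^K$. With the identity
\begin{equation}
  (1+\hA^TW\hA)^{-1}=1-\hA^T(W^{-1}+\hA\hA^T)^{-1}\hA
\end{equation}
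we arrive at
\begin{equation}
  \bigl\|(1+\cH^{(K)})^{-1}-(1+q^n\cH)^{-1}\bigr\|
  \le q^K\|\hA\|^2\bigl(1+\|(\hA\hA^T)^{-1}\|^2\bigr).
  \label{clip}
\end{equation}
The coefficient of $q^K$ is moderate.

The explicit spectrum gives $0\le q^n\cE(n)\le1$ and
\begin{equation}
  q^n|\cE(n\pm1)-\cE(n)|\ge(1-q)(1-\tilde dq^{2n\pm1})\ge\zeta^2
\end{equation}
whenever $0\le n\pm1\le N$. So the eigenvalue of $(1+q^n\cH)^{-1}$ belonging to
$\hat\phi_n$ is $\zeta^2/6$-isolated. Choose an integer $K$ for which $q^{-K}$
is of size $2^{p+\poly(\ell)}$, with a sufficiently large polynomial. By
\eqref{clip} the $n$-th eigenvalue of $\cH^{(K)}$ is $\zeta^2/12$-isolated, and
the bounds \eqref{model} hold for $\cH^{(K)}$ with $2^{-p-1}$ on the right. For
the sign of the eigenvector we use \eqref{sign} along the path in $K$, on which
the bound \eqref{clip} only improves as $K$ grows.

The weight $q^{e(x)}$ is constant on two intervals. Between them it is a
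geometric sequence bounded by $q^{-K}=2^{\poly(\ell,p)}$. Hence the entries of
$\cH^{(K)}$ can be approximated by piecewise polynomials in polynomial time,
and a sufficiently accurate approximation is a local model with
$\gamma'=\zeta^2/24$. By \S\ref{sec:diag} we have established:

\begin{itemize}
\item[(IV)] {\em Throughout the range \eqref{range} the $q$-Racah transform has
a circuit of size polynomial in $\log N$, $p$ and the bit length of
$q,c_0,c_1,c_2$. No relation between $q$ and $N$ is required.}
\end{itemize}

\subsection{Other finite $q$-families}
\label{sec:otherq}

For the other finite $q$-families and parameter ranges in \cite{OS}, the
functions $B(x)$, $D(x)$ and $\cE(n+1)-\cE(n)$ are products and quotients of
boundedly many parameters, powers $q^k$ and factors $1-cq^k$. Here $c$ is, up
to sign, a monomial in the parameters, and $k$ is linear in $N$ and in $x$ or
$n$. Let $L$ be a given number such that $q^{-N}\le2^L$ and all these factors,
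when non-zero, have modulus at least $2^{-L}$. If the input is padded to length
$\ell+L$, then $V$ and $w$ are tame and the inverse level spacing is moderate.
By (II) the transform has a circuit of size $\poly(\ell,p,L)$. Unlike (IV),
this bound is polylogarithmic only when $N\log(1/q)$ is.

\subsection{Jacobi [KS1.8], Laguerre [KS1.11] and Hermite [KS1.13]}

Here $x$ labels the degree. Let $\cH$ be the matrix of the three term
recurrence of the orthonormal polynomials $p_0,\ldots,p_N$, with the sign of
the off-diagonal entries reversed. Its eigenvalues are the zeros $\xi_n$ of
$f=p_{N+1}$, and $U_{x,n}=(-1)^x\sqrt{\lambda_n}\,p_x(\xi_n)$, where
$\lambda_n$ are the weights of Gauss quadrature. For $x\ge2$ both $V$ and $w^2$
are rational functions of $x$, so $V$ and $w$ are tame.

It remains to separate the zeros. For the Jacobi polynomials with
$\alpha,\beta>-1$,
\begin{equation}
  \sum_n\frac1{1-\xi_n}=\frac{f'(1)}{f(1)}
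  =\frac{(N+1)(N+\alpha+\beta+2)}{2(\alpha+1)},
\end{equation}
and likewise at $-1$. Thus $(1-\xi_n^2)^{-1}$ is moderate. The differential
equation of $f$ and its derivative then show that $f''/f'$ and $f'''/f'$ are
moderate at $\xi_n$. So is
\begin{equation}
  \sum_{k\ne n}\frac1{(\xi_n-\xi_k)^2}
  =\Bigl(\frac{f''(\xi_n)}{2f'(\xi_n)}\Bigr)^2-\frac{f'''(\xi_n)}{3f'(\xi_n)}.
\end{equation}
For the Laguerre polynomials one uses $\sum_n\xi_n^{-1}=(N+1)/(\alpha+1)$
together with $|\xi_n|\le\|\cH\|$. For the Hermite polynomials the latter bound
suffices. By (II) all three transforms have efficient circuits, with a cost
polynomial in the bit length of $\alpha$ and $\beta$.

\subsection{Hamiltonians without an exact solution}

Let $v$ be any polynomial with rational coefficients. The three point
discretisation of $-d^2/dX^2+v(X)$ on the rational grid $X=X_0+sx$ has
\begin{equation}
  V(x)=2s^{-2}+v(X_0+sx),\qquad w(x)=s^{-2}.
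\end{equation}
By (I) its evolution costs a number of gates polylogarithmic in the time and in
the number of grid points. This includes the quartic oscillator and the double
well. The same is true of the two-site Bose-Hubbard model with $N$ bosons, for
which $V$ is quadratic and $w(x)$ is proportional to $\sqrt{x(N+1-x)}$.

\section{Summary and Comments}

The resolvent of a Jacobi matrix splits into $O(\log N)$ layers of rank one
blocks \eqref{dyadic}, which are made of the dual polynomials. When the entries
are piecewise polynomial, these blocks can be computed and prepared in
polynomial time. This leads to exponential fast-forwarding (I), to efficient
diagonalisation (II), and to the Racah and $q$-Racah transforms (III), (IV).

Some regularity of the entries is necessary. For the symmetric Krawtchouk
matrix, $B(x)=\frac12(N-x)$ and $D(x)=\frac12x$, the operator $e^{-i\pi\cH}$
sends $\ket{0}$ to $\ket{N}$. If a single $w(x)$ is replaced by $1/100$, this
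amplitude drops to at most $\pi/100$ by Duhamel's formula. An algorithm which
only queries the entries would thus solve unstructured search, and it needs
$\Omega(\sqrt N)$ queries \cite{BBBV}.

We have not optimised the degree of the polynomial bounds, and the special
circuits of \cite{hermite,prakash,ultra,hahn} may well be smaller where they
apply. Outside the range \eqref{range} we have proved only the weaker bound of
\S\ref{sec:otherq} for the $q$-families. The families on an infinite lattice
are not treated here, nor are the Gauss transforms of the Wilson and
Askey-Wilson polynomials.

\section*{Appendix A: Evaluation of the Dual Polynomials}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove the statement (D) of section three. The working precision is
$2^{-\nu}$ with $\nu=p+\poly(\ell)$. None of the moderate factors below depends
on $\nu$, so $\nu$ can be fixed at the end. The constants $C$ and $C_1$ are
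absolute.

\paragraph{Transfer matrices}

For $I=[x,y]$ put
\begin{align}
  T(x)&\eqdef\begin{pmatrix}V(x)-z&-w(x)^2\\1&0\end{pmatrix},\\
  M_I&\eqdef T(y)\cdots T(x)
  =\begin{pmatrix}\Delta_{[x,y]}&-w(x)^2\Delta_{[x+1,y]}\\
  \Delta_{[x,y-1]}&-w(x)^2\Delta_{[x+1,y-1]}\end{pmatrix},
\end{align}
where the last entry is zero for $x=y$. By \eqref{corner},
\begin{equation}
  |\Delta_I|\le\|M_I\|\le2R^4|\Delta_I|.
\end{equation}
It is thus enough to compute $M_I$ with a small {\em relative error}, by which
we mean the norm of the error divided by $\|M_I\|$.

Let $I$ end at $y-1$ and let $I'$ begin at $y$. Then
$\Delta_{I\cup I'}=\Delta_I\Delta_{I'}\bigl(1-w(y)^2gg'\bigr)$, where $g$ and
$g'$ are the resolvent entries \eqref{corner} at these two end points. Since
$\im\bigl(1/g-w(y)^2g'\bigr)\le-\delta$, the last factor has modulus at least
$|g|\delta\ge R^{-4}$. Hence
\begin{equation}
  \|M_I\|\,\|M_{I'}\|\le\Gamma\|M_{I\cup I'}\|,\qquad\Gamma\eqdef4R^{12}.
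  \label{nocancel}
\end{equation}
Suppose that $I$ is cut into $k$ consecutive intervals, and that the matrix of
each is approximated with relative error $\varepsilon$. Expand the product of
the approximations. A term with $j$ error factors is bounded by $\varepsilon^j$
times a product of norms of exact transfer matrices, over at most $2j+1$
intervals which partition $I$. By \eqref{nocancel} it is at most
$(\Gamma^2\varepsilon)^j\|M_I\|$. The relative error of the product is therefore
at most
\begin{equation}
  (1+\Gamma^2\varepsilon)^k-1.
  \label{stable}
\end{equation}
As $k\le N+1$, small errors are amplified only by a moderate factor.

\paragraph{Normal form}

We treat $x=0$ as a piece by itself. On every other piece we regard $V$ and $w$
as polynomials in a complex variable, and put
\begin{equation}
  v_\pm(x)\eqdef V(x)-z\mp\bigl(w(x)+w(x+1)\bigr).
\end{equation}
These polynomials have no real zeros, since $\im z>0$. Cut the piece into
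single points and intervals which are flat for $w$, $v_+$ and $v_-$ (Appendix
B), with a small absolute constant $\kappa$ chosen below. There are
polynomially many of them, so by \eqref{stable} it remains to treat one flat
interval $I=\{x_0,\ldots,x_0+h-1\}$. The products of $w(x)$ and of $w(x+1)$
over $I$ are obtained by summing the bounded analytic functions
$\log\bigl(w(x)/w(x_0)\bigr)$ and $\log\bigl(w(x+1)/w(x_0)\bigr)$ as in
Appendix B. This already proves the part of (D) concerning $w$.

Choose the sign $\sigma=\pm$ so that $\sigma\re\bigl(V(x_0)-z\bigr)\ge0$, and
write $\alpha=\sigma w$ and $v=v_\sigma$. Direct multiplication gives
\begin{gather}
  S(x+1)T(x)S(x)^{-1}=\alpha(x+1)\bigl(1+X(x)\bigr),
  \label{gauge}\\
  S(x)\eqdef\begin{pmatrix}1&0\\\alpha(x)&-\alpha(x)^2\end{pmatrix},\qquad
  X(x)\eqdef\begin{pmatrix}v(x)/\alpha(x+1)&1/\alpha(x+1)\\v(x)&0\end{pmatrix},
\end{gather}
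and $\det(1+X)=1$. The number $t\eqdef v(x_0)/\alpha(x_0+1)$ is non-zero, and
\begin{equation}
  \re t\ge-1-\frac{w(x_0)}{w(x_0+1)}\ge-3,\qquad\text{hence}\qquad
  |t+4|\ge\tfrac16(1+|t|).
\end{equation}
A constant diagonal conjugation turns $X(x_0)$ into
$\bigl(\begin{smallmatrix}t&\sqrt t\\\sqrt t&0\end{smallmatrix}\bigr)$. The two
eigenvalues of this matrix differ by $\rho\eqdef\sqrt{t(t+4)}$, and $|\rho|$ is
within absolute constant factors of its norm. By the Schur triangular form, it
is diagonalised by a matrix whose condition number is bounded by an absolute
constant. By flatness, each entry of $X(x)$ is its value at $x_0$ times
$1+O(\kappa)$ for $|x-x_0|\le7h$.

Thus, if $\kappa$ is small enough, there is a constant matrix $Z$ with
\begin{gather}
  \hat T(x)\eqdef Z^{-1}\bigl(1+X(x)\bigr)Z
  =1+\rho\bigl(\diag(\beta,\beta-1)+F(x)\bigr),
  \label{normal}\\
  |\beta|\le C,\qquad|F_{ij}(x)|\le\tfrac1{20}\quad\text{for }|x-x_0|\le7h,
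\end{gather}
where $F$ is analytic on this disc. The quantities $\rho^{\pm1}$,
$\|Z^{\pm1}\|$ and $\|S(x)^{\pm1}\|$ are moderate, and everything in
\eqref{normal} can be evaluated by arithmetic and square roots. The
conjugations in \eqref{gauge} and \eqref{normal} telescope, so we need only the
product of the matrices $\hat T(x)$. Since $\|T(x)\|\ge1$, \eqref{stable} allows
us to change each $\hat T(x)$ by a moderate multiple of $2^{-\nu}$.

Put $h_0\eqdef C_1(\nu+1)$ with a large constant $C_1$. If $h\le h_0$ we simply
multiply the matrices. For $h>h_0$ there are two cases.

\paragraph{Slow intervals: $|\rho|h\le h_0$}

Replace $\hat T-1$ by a polynomial matrix $A(x)$ with rational complex
coefficients, within $2^{-\nu}$ on $I$, by \eqref{interp}. Then
$\sum_{x\in I}\|A(x)\|\le Ch_0$. The ordered product of $1+A(x)$ over $I$ is
$\sum_{j\ge0}\Pi_j(x_0+h)$, where
\begin{equation}
  \Pi_0=1,\qquad\Pi_{j+1}(y)=\sum_{x=x_0}^{y-1}A(x)\Pi_j(x),\qquad
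  \|\Pi_j(x_0+h)\|\le\frac{(Ch_0)^j}{j!}.
\end{equation}
The first $O(\nu)$ terms give an absolute error $2^{-\nu}$. This suffices,
because the product of the $\hat T(x)$ has determinant one and hence norm at
least one. Each $\Pi_j$ is a polynomial in $y$, obtained exactly from the
formulas for sums of powers. Each step adds polynomially much to the degree and
to the length of the coefficients written over a common denominator. The
computation therefore takes polynomial time.

\paragraph{Fast intervals: $|\rho|h>h_0$}

We look for a slowly varying direction $(1,u(x))^T$ which is carried along by
$\hat T$. Write $\nabla u(x)\eqdef u(x+1)-u(x)$ and
$\mu_1\eqdef1+\rho(\beta+F_{11}+F_{12}u)$. Then
\begin{gather}
  \hat T(x)\binom{1}{u(x)}=\mu_1(x)\binom{1}{u(x+1)}
  +\rho\binom{0}{\Phi[u](x)-u(x)},
  \label{riccati}\\
  \Phi[u]\eqdef F_{21}+(F_{22}-F_{11})u-F_{12}u^2
  -(\rho^{-1}+\beta+F_{11}+F_{12}u)\nabla u.
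\end{gather}
For $0\le j\le\nu+1$ let $\|\cdot\|_j$ be the supremum norm on the disc
$|x-x_0|\le7h-jh/(\nu+1)$. Cauchy's estimate gives
$\|\nabla u\|_{j+1}\le2(\nu+1)h^{-1}\|u\|_j$ for analytic $u$. Both $h$ and
$|\rho|h$ exceed $C_1(\nu+1)$, so for large $C_1$
\begin{equation}
  \bigl(|\rho|^{-1}+|\beta|+2\bigr)\|\nabla u\|_{j+1}\le\tfrac1{20}\|u\|_j.
\end{equation}
If $\|u\|_j$ and $\|u'\|_j$ are at most $\frac12$, it follows term by term that
\begin{align}
  \|\Phi[u]\|_{j+1}&\le\tfrac1{20}+\tfrac1{20}+\tfrac1{80}+\tfrac1{40}<\tfrac12,\\
  \|\Phi[u]-\Phi[u']\|_{j+1}
  &\le\bigl(\tfrac1{10}+\tfrac1{20}+\tfrac1{20}+\tfrac1{800}\bigr)\|u-u'\|_j
  \le\tfrac12\|u-u'\|_j.
\end{align}
The iterates $u_0=0$, $u_{j+1}=\Phi[u_j]$ thus satisfy
$\|u_{j+1}-u_j\|_{j+1}\le2^{-j}$. The function $u\eqdef u_\nu$ is analytic for
$|x-x_0|\le6h$, and there $|u|\le\frac12$ and $|\Phi[u]-u|\le2^{-\nu}$.

The value of $u$ at a point $x\in[x_0,x_0+h]$ is obtained from
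$F(x),\ldots,F(x+\nu)$ by $O(\nu^2)$ arithmetic operations. Each of the $\nu$
iterations amplifies rounding errors by at most $C(1+|\rho|^{-1})$, so
polynomially many digits suffice.

Exchanging the two coordinates, with $(\rho,\beta)\to(-\rho,1-\beta)$, gives in
the same way a second direction $(\tilde u(x),1)^T$ with multiplier $\mu_2(x)$.
The matrix
$Y\eqdef\bigl(\begin{smallmatrix}1&\tilde u\\u&1\end{smallmatrix}\bigr)$ has
$\|Y^{\pm1}\|\le2$, and by \eqref{riccati}
\begin{equation}
  \hat T(x)=Y(x+1)\diag\bigl(\mu_1(x),\mu_2(x)\bigr)Y(x)^{-1}+O(|\rho|2^{-\nu}).
\end{equation}
After the error term is dropped, the product over $I$ telescopes to
\begin{equation}
  Y(x_0+h)\,\diag\Bigl(\prod_{x\in I}\mu_1(x),\prod_{x\in I}\mu_2(x)\Bigr)
  Y(x_0)^{-1}.
  \label{telescope}
\end{equation}

It remains to compute the two scalar products. Put $\lambda_1=1+\rho\beta$,
$\lambda_2=\lambda_1-\rho$ and $\Lambda=\max(|\lambda_1|,|\lambda_2|)$. On the
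disc $|x-x_0|\le6h$ we have $|\mu_i-\lambda_i|\le|\rho|/10\le\Lambda/5$. If
$|\lambda_i|\ge\frac25\Lambda$, then $\log(\mu_i/\lambda_i)$ is analytic and
bounded by one. Its sum over $I$ is computed as in Appendix B, and it gives
$\prod\mu_i$ with relative error $O(2^{-\nu})$. If
$|\lambda_i|\le\frac12\Lambda$, then $|\mu_i|$ is at most $\frac78$ of the
modulus of the other multiplier. Since $(7/8)^h\le2^{-\nu}$, replacing
$\prod\mu_i$ by zero changes \eqref{telescope} by a relative error
$O(2^{-\nu})$. The two conditions overlap, so a valid one is found by an
approximate comparison. This completes the proof of (D).

\section*{Appendix B: Some Standard Tools}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

\noindent
$\circ$ {\em Interpolation and summation.} Let $f$ be analytic with $|f|\le M$
for $|x-x_0|\le4h$. Let $f^{[k]}$ be its interpolating polynomial at $k\ge2$
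equally spaced points of $[x_0,x_0+h]$. Hermite's remainder formula gives
\begin{equation}
  |f(x)-f^{[k]}(x)|\le\tfrac43\,3^{-k}M\qquad(x_0\le x\le x_0+h).
  \label{interp}
\end{equation}
Errors in the interpolated values are amplified by at most $k^k$. If $M$ is
moderate and $f$ can be evaluated in polynomial time, we thus obtain in
polynomial time an approximating polynomial with rational coefficients. Its
integral, and its sum over the integers of the interval, are computed exactly,
the latter by Bernoulli polynomials.

\medskip\noindent
$\circ$ {\em Flat intervals.} Fix a rational $0<\kappa\le\frac12$. The interval
$\{x_0,\ldots,x_0+h-1\}$ is {\em flat\/} for a non-zero polynomial $f$ if
\begin{equation}
  |f(x)-f(x_0)|\le\kappa|f(x_0)|\qquad\text{for all complex $x$ with }
  |x-x_0|\le8h.
\end{equation}
Given at most three non-zero polynomials of degree at most $d$ with rational
complex coefficients, any interval in $[0,N]$ can be cut in polynomial time into
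$O(1+d^2\log(N+1))$ single points and intervals which are flat for all of them.

Indeed, let $f_k$ be the Taylor coefficients at $x_0$. The conditions
$|f_k|(16h)^k\le\kappa|f_0|$ for $k\ge1$ can be tested exactly, and they imply
flatness. Bisect every interval which fails the test and is not a single point.
If all the zeros of $f$ are at distance at least $r$ from $x_0$, then
$|f_k/f_0|\le(d/r)^k$. So the test fails only when $x_0$ is within
$16dh/\kappa$ of a zero. The intervals of one generation are disjoint and their
lengths agree within a factor two, so only $O(d^2)$ of them fail. There are
$O(\log(N+1))$ generations.

\medskip\noindent
$\circ$ {\em Linear combination and amplification.} Suppose that the matrices
$A_j$ are the $\bra{0}\cdot\ket{0}$ blocks of unitaries $X_j$, and let
$s=\sum_j|c_j|$. Then $s^{-1}\sum_jc_jA_j$ is such a block of a circuit $X$
which uses each controlled $X_j$ once \cite{CW}. If a block of $X$ equals
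$\sin\theta$ times a unitary, then $k$ rounds of oblivious amplitude
amplification turn the factor into $\sin(2k+1)\theta$ \cite{BCCKS}. Each round
uses $X$, $X^\dagger$ and two reflections about $\ket{0}$. One extra qubit
lowers $s^{-1}$ to $\sin\frac{\pi}{4k+2}$ with $k=O(s)$, and then the unitary
is obtained exactly.

\medskip\noindent
$\circ$ {\em Hadamard test.} On an eigenvector of a unitary with eigenvalue
$e^{i\theta}$, one controlled application of the unitary produces a bit which
vanishes with probability $\frac12(1+\cos\theta)$ or, at our choice,
$\frac12(1+\sin\theta)$. The eigenvector is preserved. By Hoeffding's
inequality $O(p)$ repetitions determine $e^{i\theta}$ to any fixed accuracy,
with failure probability at most $2^{-p}$ \cite{kitaev}.

\end{document}
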